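\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ws}{\mathcal{W}^{\circ}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\hol}{\mathscr{O}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Proj}{\mathscr{P}}
\newcommand{\Kc}{\check{\mathscr{K}}}
\newcommand{\Pc}{\check{\mathscr{P}}}
\DeclareMathOperator{\supp}{supp}

\title[Serre duality by transposition]{Explicit Serre duality on complex spaces by transposition}
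\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the explicit Serre duality of Ruppenthal, Samuelsson Kalm, and Wulcan on a reduced paracompact complex space $X$ of pure dimension $n$. The integral operators that generate their sheaves $\B_X^{n,q}$ are shown to be the transposes, also across the singular locus, of those that generate the Andersson--Samuelsson sheaves $\A_X^{0,q}$. Stokes' formula and local duality then follow by transposing the Koppelman formula for $\A_X^{0,q}$, with no further residue computations.
\end{abstract}

\maketitle

\section{Introduction}

On an $n$-dimensional complex manifold $X$, Serre duality \cite{Serre} takes a very concrete form. Suppose that $F$ is a holomorphic vector bundle and that $H^q(X,\hol(F))$ and $H^{q+1}(X,\hol(F))$ are Hausdorff. Then the dual of the first group is the Dolbeault cohomology of the compactly supported smooth $F^*$-valued $(n,n-q)$-forms, and such a form $\psi$ acts on a Dolbeault representative $\varphi$ by $\int_X\varphi\wedge\psi$. Abstract duality theorems on singular spaces are due to Ramis--Ruget \cite{RR} and Andreotti--Kas \cite{AK}. Smooth forms cannot make them concrete, because the smooth Dolbeault complex need not be exact at a singular point.

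Let $X$ be a reduced complex space of pure dimension $n$. Andersson and Samuelsson \cite{AS} obtained a fine resolution $(\A_X^{0,\bullet},\dbar)$ of $\hol_X$ by closing up the smooth forms under certain Koppelman operators $\K$. Integration of the same kernels in the other variable gives operators $\Kc$, which Ruppenthal, Samuelsson Kalm, and Wulcan \cite{RSW} used to generate fine sheaves $\B_X^{n,q}$. The definitions are recalled in Sections~\ref{ssec:koppelman} and~\ref{sec:B}. Sections of both families are currents that are smooth on $X_{reg}$ and have the standard extension property (SEP), so they are determined by their restrictions to $X_{reg}$. Our purpose is to give a simpler proof of the main result of \cite{RSW}, namely Theorem~1.3 there, together with the facts needed to state it.

\begin{theorem}\label{thm:main}
Let $X$ be a paracompact reduced complex space of pure dimension $n$.
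\begin{itemize}
\item[(i)] $(\B_X^{n,\bullet},\dbar)$ is a complex. If $\varphi$ and $\psi$ are sections of $\A_X^{0,q}$ and $\B_X^{n,q'}$, then their product on $X_{reg}$ has a unique extension $\varphi\wedge\psi$ with the SEP, and
$\dbar(\varphi\wedge\psi)=\dbar\varphi\wedge\psi+(-1)^q\varphi\wedge\dbar\psi$.
\item[(ii)] Let $\F$ be a locally free sheaf such that $H^q(X,\F)$ and $H^{q+1}(X,\F)$ are Hausdorff. Then the pairing
\begin{equation}\label{eq:pairing}
H^q\big(\F\otimes\A^{0,\bullet}(X),\dbar\big)\times H^{n-q}\big(\F^*\otimes\B_c^{n,\bullet}(X),\dbar\big)\to\C,\quad
([\varphi],[\psi])\mapsto\int_X\varphi\wedge\psi,
\end{equation}
is non-degenerate. It identifies the second group with the topological dual of $H^q(X,\F)$.
\end{itemize}
\end{theorem}

The theorem has been extended to $(p,q)$-forms in \cite{SK} and to non-reduced spaces in \cite{ALLS}.

\begin{center}
---
\end{center}

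The proof in \cite{RSW} develops a theory of $\B_X$ parallel to that of $\A_X$. A Koppelman formula is derived for $(n,q)$-currents, and a double induction based on the dimension principle shows that $\dbar\psi$ has the SEP. The product $\varphi\wedge\psi$ is built by multiplying $\varphi\otimes\psi$ by a Monge--Amp\`ere regularization of the diagonal. A second, longer double induction and a theorem on descending currents to subvarieties then give the Leibniz rule. Finally, local duality is globalized by computing both \v{C}ech--Dolbeault isomorphisms explicitly.

We replace the parallel theory and the construction of the product by the identity
\begin{equation}\label{eq:idea}
\int\Kc\psi\wedge\varphi=\pm\int\psi\wedge\K\varphi ,
\end{equation}
for $\varphi$ in $\A_X$ and compactly supported $\psi$ in $\B_X$. Both integrands are direct images of a single current on $X\times X$. This proves at once that they exist and that \eqref{eq:idea} holds. Thus $\psi$ is a linear functional on the sections of $\A_X$, and $\Kc\psi=\pm\psi\circ\K$. Composing $\psi$ with the Koppelman formula for $\A_X$ gives both part (i) and local duality. The global pairing is identified without computation, since the double complex for $\B_X$ lies inside the dual of the one for $\A_X$.

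For test forms $\varphi$ on $X_{reg}$, identity \eqref{eq:idea} is implicit in the proof of \cite[Proposition~3.1]{RSW}. We are not aware of an earlier use of it for all of $\A_X$. The representation of functionals in Section~\ref{ssec:local} follows \cite[Theorem~6.1]{RSW}. Globalization by \v{C}ech complexes goes back to \cite{RR,AK}, and the closed range argument is Serre's.

No result of \cite{RSW} is used. Apart from basic properties of currents with the SEP, our input from residue theory is Theorem~\ref{thm:AS} below, due to Andersson and Samuelsson. It concerns $\A_X$ only and underlies \cite{RSW} as well.

Local duality also gives a quick proof of \cite[Theorem~1.2]{RSW}. We include it in Section~\ref{sec:coherent}, although Theorem~\ref{thm:main} does not depend on it.

\begin{theorem}\label{thm:coherent}
The cohomology sheaves of $(\B_X^{n,\bullet},\dbar)$ are coherent. If $X$ is Cohen--Macaulay, this complex is a resolution of the Grothendieck dualizing sheaf.
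\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Throughout, $\pm$ denotes a sign that depends only on degrees. A \emph{chart} is an open set $V\subset X$ embedded as an analytic subset $\iota\colon V\hookrightarrow D$ of a pseudoconvex domain $D\subset\C^N$. We put $\kappa=N-n$. A form on $V$ is smooth if it is the pullback of a smooth form in $D$, and currents on $X$ are the continuous functionals on test forms.

\subsection{Currents with the standard extension property}

A current is \emph{pseudomeromorphic} if it is locally a finite sum of direct images, under compositions of modifications, simple projections, and open inclusions, of products of a test form and one-variable currents $1/t_j^{m_j}$ and $\dbar(1/t_j^{m_j})$. Let $\mu$ be such a current, let $Z=\{h=0\}$ be analytic, and let $\chi$ be a smooth approximation of the characteristic function of $[1,\infty)$. Then $\mathbf{1}_Z\mu:=\mu-\lim_{\epsilon\to0}\chi(|h|/\epsilon)\mu$ exists and is pseudomeromorphic. One says that $\mu$ has the SEP if $\mathbf{1}_Z\mu=0$ for all nowhere dense germs $Z$.

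Let $\W_X$ be the sheaf of pseudomeromorphic currents with the SEP, and let $\Ws_X$ be the subsheaf of those that are smooth on $X_{reg}$. A current is \emph{almost semi-meromorphic} if it is the direct image under a modification of the principal value of a smooth form divided by a holomorphic section of a line bundle. We need the following facts from \cite[Section~2]{AS} and \cite[Section~2]{AW3}.

\begin{itemize}
\item[(W1)] $\W_X$ is a module over the smooth forms. Two sections that agree outside a nowhere dense analytic set are equal. A projection $X\times Y\to X$ maps currents in $\W(X\times Y)$ on whose support it is proper into $\W(X)$.
\item[(W2)] If $a$ is almost semi-meromorphic and $\mu\in\W(X)$, then $a\wedge\mu$, a priori defined where $a$ is smooth, has a unique extension in $\W(X)$.
\item[(W3)] If $\mu\in\Ws(X)$ and $\nu\in\Ws(Y)$, then $\mu\otimes\nu\in\Ws(X\times Y)$.
\end{itemize}
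Here (W3) holds because $\mu\otimes\nu$ is pseudomeromorphic, is smooth on $X_{reg}\times Y_{reg}$, and satisfies $\mathbf{1}_{Z\times Z'}(\mu\otimes\nu)=\mathbf{1}_Z\mu\otimes\mathbf{1}_{Z'}\nu$.

\subsection{Structure forms}\label{ssec:structure}

Let $V\subset D$ be a chart. After shrinking $D$ slightly, we have a finite free resolution $(\hol(E_\bullet),f)$ of $\hol_V$ over $\hol_D$, with $E_0$ the trivial line bundle. Put $E=\oplus_kE_k$ and $\nabla=f-\dbar$, with the usual sign rule that makes $\nabla^2=0$. Given Hermitian metrics, \cite{AW1} provides $E$-valued currents $U$ and $R$, whose $E_k$-components have bidegrees $(0,k-1)$ and $(0,k)$, such that $\nabla U=1-R$. By \cite[Proposition~3.3]{AS} there is an almost semi-meromorphic current $\omega=\sum_r\omega_r$ on $V$, called a \emph{structure form}, such that
\begin{equation}\label{eq:omega}
\iota_*\omega=R\wedge dz_1\wedge\cdots\wedge dz_N,\qquad \dbar\omega=f\omega .
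\end{equation}
The component $\omega_r$ is smooth on $V_{reg}$, has bidegree $(n,r)$, and takes values in $E_{\kappa+r}$.

The notation $\omega\wedge\xi$ always refers to the scalar current obtained from a smooth $E^*$-valued $(0,*)$-form $\xi$. By \eqref{eq:omega}, $\dbar(\omega\wedge\xi)$ is again a current of this form.

\subsection{Koppelman formulas and the sheaves $\A_X^{0,q}$}\label{ssec:koppelman}

Let $\eta=(\eta_1,\ldots,\eta_N)$ generate the ideal of the diagonal in $D_z\times D_\zeta$, and consider forms generated by the $d\eta_j$, $d\bar z_j$, and $d\bar\zeta_j$. Let $\delta_\eta$ be contraction with $2\pi i\sum\eta_j\,\partial/\partial\eta_j$, and put $\nabla_\eta=\delta_\eta-\dbar$. The Bochner--Martinelli form is
\[
B=\sum_{\ell=1}^N\frac{s\wedge(\dbar s)^{\ell-1}}{(\delta_\eta s)^\ell},
\]
where $s=\sum\bar\eta_j\,d\eta_j$, or more generally $s$ is a smooth $(1,0)$-form with $|s|\lesssim|\eta|$ and $|\eta|^2\lesssim|\delta_\eta s|$ for which $B$ is almost semi-meromorphic. Off the diagonal, $\nabla_\eta B=1$.

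A \emph{weight} on $D_1\times D_2\subset D\times D$ is a smooth form $g=g_{0,0}+\cdots+g_{N,N}$ with $\nabla_\eta g=0$ and $g_{0,0}=1$ on the diagonal. Products of weights are weights. Put $V_j=V\cap D_j$. To $g$ one associates the \emph{kernels}
\begin{equation}\label{eq:kernels}
k(z,\zeta)=\sum_r\omega_r(\zeta)\wedge k_r(z,\zeta),\qquad
p(z,\zeta)=\sum_r\omega_r(\zeta)\wedge p_r(z,\zeta)
\end{equation}
on $V_1\times V_2$; see \cite[Section~5]{AS}. Up to holomorphic factors independent of $g$, the $(0,*)$-forms $k_r$ and $p_r$ are the coefficients of $d\eta_1\wedge\cdots\wedge d\eta_N$ in
\[
H_{\kappa+r}\wedge(g\wedge B)_{n-r,n-r-1}\qquad\text{and}\qquad H_{\kappa+r}\wedge g_{n-r,n-r},
\]
where $H_j$ is a holomorphic $E_j^*$-valued Hefer form. Thus $p_r$ is smooth, $k_r$ is smooth off the diagonal, and $k$ and $p$ are almost semi-meromorphic. Their bidegrees are $(n,n-1)$ and $(n,n)$. We denote the projections of $V_1\times V_2$ by $\pi^1$ and $\pi^2$.

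We call the kernels \emph{proper} if $D_1=D'\Subset D$, $D_2=D$, and $g$ vanishes for $\zeta$ outside a compact subset of $D$. We then write $V'=V\cap D'$ and set
\[
\K\varphi=\pi^1_*\big(k\wedge\varphi(\zeta)\big),\qquad \Proj\varphi=\pi^1_*\big(p\wedge\varphi(\zeta)\big)
\]
for $(0,*)$-currents $\varphi\in\Ws(V)$. The germs in $\A_X=\oplus_q\A_X^{0,q}$ are the finite sums of terms
\begin{equation}\label{eq:Aterm}
\xi_m\wedge\K_m\big(\cdots\xi_1\wedge\K_1(\xi_0)\cdots\big),
\end{equation}
where the $\xi_j$ are $(0,*)$-test forms and the $\K_j$ are such operators, defined near the given point.

\begin{theorem}[Andersson--Samuelsson]\label{thm:AS}
\leavevmode
\begin{itemize}
\item[(a)] $\A_X\subset\Ws_X$ is a module over $\E_X^{0,*}$ that contains $\E_X^{0,*}$, and $(\A_X^{0,\bullet},\dbar)$ is a resolution of $\hol_X$.
\item[(b)] For proper kernels, $\K$ and $\Proj$ map $\A(V)$ to $\A(V')$, and on $V'$
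\begin{equation}\label{eq:koppelman}
\varphi=\dbar\K\varphi+\K\dbar\varphi+\Proj\varphi,\qquad\varphi\in\A(V).
\end{equation}
\item[(c)] If $\omega$ is any structure form on $V$ and $\varphi\in\A(V)$, then
$\dbar(\omega_r\wedge\varphi)=\dbar\omega_r\wedge\varphi+(-1)^{n+r}\omega_r\wedge\dbar\varphi$.
\end{itemize}
\end{theorem}

Parts (a) and (b) are \cite[Theorems~1.2 and~1.4]{AS}. Part (c) is the inclusion $\A_X\subset\operatorname{Dom}\dbar_X$ from which they are derived there; see \cite[Lemmas~4.1 and~6.4]{AS}. In \cite{AS} the weights defining $\A_X$ are holomorphic in $z$. Like \cite{RSW}, we allow all smooth weights, as in \cite[Section~3]{AS2}. The argument of \cite{AS} for (c) is recalled in the appendix, to record that it covers all weights.

If $D'\Subset D$ are convex, there are proper kernels whose weight is holomorphic in $z$; see \cite[Example~2]{An}. Then $p$ contains no $d\bar z_j$, so $\Proj$ vanishes on $\A^{0,q}(V)$ for $q\geq1$. For $\varphi\in\A^{0,0}(V)$ we have
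\begin{equation}\label{eq:P}
\Proj\varphi(z)=\sum_r\int_V\varphi\,\omega_r\wedge p_r(z,\cdot).
\end{equation}
The $p_r(z,\cdot)$ are test forms depending holomorphically on $z\in D'$, so $\Proj\varphi$ extends holomorphically to $D'$.

\section{The sheaves $\B_X^{n,q}$}\label{sec:B}

Let $k$ and $p$ be any kernels on $V_1\times V_2$, and let $\psi\in\Ws(V_1)$ be an $(n,*)$-current with compact support. By (W1)--(W3),
\[
\Kc\psi=\pi^2_*\big(k\wedge\psi(z)\big),\qquad\Pc\psi=\pi^2_*\big(p\wedge\psi(z)\big)
\]
belong to $\W(V_2)$. If the kernels are proper, these currents have compact support.

\begin{lemma}\label{lem:smooth}
The current $\Pc\psi$ has the form $\omega\wedge\xi$, and so has $\Kc\psi$ outside $\supp\psi$. Moreover, $\Kc\psi\in\Ws(V_2)$.
\end{lemma}

\begin{proof}
For the first two statements, the components of $\xi$ are obtained by letting $\psi$ act on the smooth forms $p_r(\cdot,\zeta)$ and $k_r(\cdot,\zeta)$.

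To prove smoothness near a regular point, we may therefore assume that $\psi$ is a test form in a coordinate patch of $V_{reg}$. We argue as in \cite[Lemma~6.1]{AS} and write $z=\zeta+t$. The coefficients of $k$ are sums of quotients $a/b^\ell$, where $\ell\leq n$, the functions $a(\zeta,t)$ and $b(\zeta,t)$ are smooth, $|a|\lesssim|t|$, and $|b|\sim|t|^2$. The $\zeta$-derivatives of $a$ and $b$ obey the same upper bounds. Hence all $\zeta$-derivatives of $a/b^\ell$ are $O(|t|^{1-2n})$, and we can differentiate under the integral sign.
\end{proof}

\begin{definition}[{\cite[Definition~4.1]{RSW}}]
The germs at $x$ in $\B_X=\oplus_q\B_X^{n,q}$ are the finite sums of terms
\begin{equation}\label{eq:Bterm}
\xi_m\wedge\Kc_m\big(\cdots\xi_1\wedge\Kc_1(\omega\wedge\xi_0)\cdots\big),\qquad m\geq0,
\end{equation}
where $\omega$ is a structure form near $x$, the $\xi_j$ are smooth $(0,*)$-forms, and the $\Kc_j$ have arbitrary kernels defined near $(x,x)$.
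\end{definition}

For \eqref{eq:Bterm} to make sense, each integration in $z$ has to be over a compact set. By inserting cut-off functions we may thus take all $\xi_j$ to be test forms. Each term is then a compactly supported current on $X$. By Lemma~\ref{lem:smooth}, $\B_X\subset\Ws_X$. The next lemma restates the definition in the form in which we use it.

\begin{lemma}\label{lem:gen}
The space $\B_c(X)$ of compactly supported sections is the smallest linear space $\Sp$ of compactly supported $(n,*)$-currents in $\Ws(X)$ with the following properties.
\begin{itemize}
\item[(B1)] $\omega\wedge\xi\in\Sp$ for every structure form $\omega$ and every test form $\xi$ in its chart.
\item[(B2)] $\Sp$ is closed under multiplication by smooth $(0,*)$-forms.
\item[(B3)] If $k$ is a proper kernel on $V'\times V$ and $\psi\in\Sp$ has support in $V'$, then $\Kc\psi\in\Sp$.
\end{itemize}
\end{lemma}

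\begin{proof}
Let $k$ be any kernel and let $x\in V_2$. If $x\notin\supp\psi$, put $\rho=0$. Otherwise let $\rho$ be a cut-off function with arbitrarily small support that equals $1$ near $x$. By Lemma~\ref{lem:smooth},
\begin{equation}\label{eq:localize}
\Kc\psi=\Kc(\rho\psi)+\omega\wedge\xi\quad\text{near }x.
\end{equation}
If $\psi\in\B_c(X)$, we can arrange that $\rho\psi$ is a sum of terms \eqref{eq:Bterm} at $x$. Hence $\B_c(X)$ satisfies (B3). It clearly satisfies (B1) and (B2).

Conversely, let $\Sp$ satisfy (B1)--(B3). Near a point $(x,x)$, any kernel agrees with a proper one. Indeed, take balls $D'\Subset D''\subset D_1\cap D_2$ centered at $x$, and a function $\theta(\zeta)$ in $C_c^\infty(D'')$ that equals $1$ near $\overline{D'}$. Then $g\wedge(\theta-\dbar\theta\wedge B)$ is a weight on $D'\times D''$ that has compact support in $\zeta$ and equals $g$ on $D'\times D'$. By \eqref{eq:localize} and a partition of unity, it follows that $\xi\wedge\Kc\psi\in\Sp$ for every kernel, every test form $\xi$ on $V_2$, and every $\psi\in\Sp$ supported in $V_1$. So $\Sp$ contains all terms \eqref{eq:Bterm}, and by a partition of unity it contains $\B_c(X)$.
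\end{proof}

\section{The trace map}\label{sec:trace}

Let $\psi$ and $\varphi$ be sections of $\Ws_X$. We say that \emph{$\psi\wedge\varphi$ exists} if their product on $X_{reg}$ extends to a section of $\W_X$. By (W1) the extension is unique, it is compatible with multiplication by smooth forms, and it is supported in $\supp\psi\cap\supp\varphi$. If it has compact support, $\int\psi\wedge\varphi$ denotes the action on $1$ of its component of top degree.

The following lemma is the key to the proof.

\begin{lemma}\label{lem:transpose}
Let $k$ be a proper kernel on $V'\times V$, let $\psi\in\B_c(V')$, and let $\varphi\in\A(V)$. Then $\Kc\psi\wedge\varphi$ and $\psi\wedge\K\varphi$ exist, and
\[
\int_V\Kc\psi\wedge\varphi=\pm\int_{V'}\psi\wedge\K\varphi .
\]
The same holds for $\Pc$ and $\Proj$.
\end{lemma}

\begin{proof}
By (W2) and (W3), $\tau=k\wedge\big(\psi(z)\otimes\varphi(\zeta)\big)$ is a compactly supported current in $\W(V'\times V)$. By (W1), $\pi^2_*\tau\in\W(V)$ and $\pi^1_*\tau\in\W(V')$.

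On $V'\times V_{reg}$ the factor $\varphi(\zeta)$ is smooth. There $\tau=\big(k\wedge\psi(z)\big)\wedge\varphi(\zeta)$, since both sides have the SEP and they agree generically. Hence $\pi^2_*\tau=\pm\Kc\psi\wedge\varphi$ on $V_{reg}$. In the same way, since $\psi(z)$ is smooth on $V'_{reg}\times V$, we get $\pi^1_*\tau=\pm\psi\wedge\K\varphi$ on $V'_{reg}$.

So both products exist, and both integrals equal $\pm\int\tau$. The argument for $p$ is identical.
\end{proof}

It follows that \emph{$\psi\wedge\varphi$ exists for all $\psi\in\B_c(X)$ and $\varphi\in\A(X)$}. Indeed, the space of those $\psi\in\B_c(X)$ for which all these products exist satisfies (B1) by (W2), satisfies (B2) trivially, and satisfies (B3) by Lemma~\ref{lem:transpose}.

For $\Omega\subset X$ open, we now identify $\psi\in\B_c(\Omega)$ with the linear functional
\[
\langle\psi,\varphi\rangle=\int\psi\wedge\varphi,\qquad\varphi\in\A(\Omega).
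\]
This functional determines $\psi$, since $\A(\Omega)$ contains the test forms. It depends only on $\varphi$ near $\supp\psi$. Since $\A_X$ is fine, it is therefore immaterial which neighborhood $\Omega$ of $\supp\psi$ is used. In this notation, Lemmas~\ref{lem:transpose}, \ref{lem:gen}, and~\ref{lem:smooth} show that
\begin{equation}\label{eq:KP}
\psi\circ\K=\pm\Kc\psi\in\B_c(V),\qquad\psi\circ\Proj=\pm\Pc\psi\in\B_c(V),\qquad\psi\in\B_c(V').
\end{equation}
Applying $\psi$ to the Koppelman formula \eqref{eq:koppelman} gives the identity
\begin{equation}\label{eq:dual}
\psi=(\psi\circ\dbar)\circ\K+(\psi\circ\K)\circ\dbar+\psi\circ\Proj
\end{equation}
between functionals on $\A(V)$.

\begin{proposition}\label{prop:stokes}
If $\psi\in\B_c(X)$, then the functional $\psi\circ\dbar$ on $\A(X)$ belongs to $\B_c(X)$.
\end{proposition}

\begin{proof}
Let $\Sp$ be the space of all $\psi\in\B_c(X)$ with this property. By Lemma~\ref{lem:gen} it suffices to check (B1)--(B3), and we may do so for currents of pure degree.

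(B1) By Theorem~\ref{thm:AS}\,(c), $\dbar(\omega\wedge\xi\wedge\varphi)=\dbar(\omega\wedge\xi)\wedge\varphi\pm\omega\wedge\xi\wedge\dbar\varphi$. The left-hand side has integral zero. So $(\omega\wedge\xi)\circ\dbar=\pm\dbar(\omega\wedge\xi)$, which lies in $\B_c(X)$ by \eqref{eq:omega}.

(B2) If $\psi\in\Sp$ and $\xi$ is smooth, then
$\langle\psi\wedge\xi,\dbar\varphi\rangle=\pm\langle\psi\circ\dbar,\xi\wedge\varphi\rangle\pm\langle\psi,\dbar\xi\wedge\varphi\rangle$.
Thus $(\psi\wedge\xi)\circ\dbar=\pm(\psi\circ\dbar)\wedge\xi\pm\psi\wedge\dbar\xi\in\B_c(X)$.

(B3) If $\psi\in\Sp$ has support in $V'$, then $\psi\circ\dbar\in\B_c(V')$. By \eqref{eq:dual} and \eqref{eq:KP},
\[
(\psi\circ\K)\circ\dbar=\psi-(\psi\circ\dbar)\circ\K-\psi\circ\Proj\in\B_c(V).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
The statements are local, so we may assume that $\psi\in\B_c^{n,q'}(X)$ and $\varphi\in\A^{0,q}(X)$. We have already seen that the product exists. Evaluation on test forms shows that the element $\psi\circ\dbar$ of $\B_c(X)$ is the current $(-1)^{n+q'+1}\dbar\psi$. Hence $\dbar\psi\in\B_c(X)$, and for every $(0,*)$-test form $\xi$
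\[
\langle\dbar\psi,\varphi\wedge\xi\rangle+(-1)^{n+q'}\langle\psi,\dbar(\varphi\wedge\xi)\rangle=0 .
\]
This is the Leibniz rule for $\psi\wedge\varphi$, evaluated on $\xi$.
\end{proof}

Using local holomorphic frames, all of this extends to $\F\otimes\A_X$ and $\F^*\otimes\B_X$. In particular, the pairing \eqref{eq:pairing} is well defined.

\section{Serre duality}\label{sec:duality}

\subsection{Local duality}\label{ssec:local}

Let $V$ be a chart in a convex domain $D$. Locally uniform convergence makes $\hol(V)$ a Fr\'echet space, and $\hol(D)\to\hol(V)$ is onto and hence open; see \cite{GR}. So every $\psi\in\B_c^{n,n}(V)$ restricts to an element of the topological dual $\hol(V)'$.

\begin{proposition}\label{prop:local}
The following sequence is exact:
\[
0\to\B_c^{n,0}(V)\stackrel{\dbar}{\longrightarrow}\cdots\stackrel{\dbar}{\longrightarrow}\B_c^{n,n}(V)\longrightarrow\hol(V)'\to0 .
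\]
\end{proposition}

\begin{proof}
It is a complex since $\dbar\psi=\pm\psi\circ\dbar$. Given a compact set $L\subset V$, choose convex domains with $L\subset D'\Subset D''\Subset D$. Choose proper kernels for $D'\Subset D''$ whose weight is holomorphic in $z$.

Let $\psi\in\B_c^{n,n-q}(V)$ have support in $L$. Assume that $\dbar\psi=0$, and if $q=0$, that $\psi$ annihilates $\hol(V)$. We claim that $\psi\circ\Proj=0$. For $q\geq1$ this holds because $\Proj$ vanishes in positive degree. For $q=0$ it holds because $\Proj\varphi$ is holomorphic in the convex domain $D'$, and so is a locally uniform limit of polynomials there. Now \eqref{eq:dual} gives $\psi=\pm\dbar(\psi\circ\K)$, where $\psi\circ\K\in\B_c(V)$.

Next, let $\lambda\in\hol(V)'$. By the Hahn--Banach and Riesz theorems, $\lambda$ is integration against a measure $\nu$ on some compact set $L\subset V$. For $\varphi\in\hol(V)$ we have $\varphi=\Proj\varphi$ on $L$ by \eqref{eq:koppelman}. In \eqref{eq:P}, the fixed current $\varphi\,\omega_r$ acts on a continuous family of test forms, so we may integrate in $z$ first:
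\[
\lambda(\varphi)=\int_L\Proj\varphi\,d\nu=\sum_r\int_V\varphi\,\omega_r\wedge\xi_r,\qquad\xi_r=\int_Lp_r(z,\cdot)\,d\nu(z).
\]
The $\xi_r$ are test forms. Thus $\lambda$ is the image of $\sum_r\omega_r\wedge\xi_r\in\B_c^{n,n}(V)$.
\end{proof}

\subsection{Global duality}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
The two groups in \eqref{eq:pairing} are, respectively, a product and a direct sum over the connected components of $X$. We may therefore assume that $X$ is connected, and hence second countable.

Choose a countable, locally finite covering by charts $V_\alpha$ in convex domains, on each of which $\F$ is trivial. A finite intersection $V_I$ is again such a chart, since it embeds diagonally in the product of the domains. Let $(C^\bullet,\delta)$ be the alternating \v{C}ech complex of $\F$. It is a complex of Fr\'echet spaces, and it defines the topology of $H^q(X,\F)=H^q(C^\bullet)$; cf.\ \cite[Lemma~1]{RR}. Put
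\begin{align*}
C^i&=\prod_{|I|=i+1}\F(V_I), & M^{i,j}&=\prod_{|I|=i+1}\F\otimes\A^{0,j}(V_I),\\
C_i&=\bigoplus_{|I|=i+1}\F(V_I)'=(C^i)', & M_{i,j}&=\bigoplus_{|I|=i+1}\F^*\otimes\B_c^{n,n-j}(V_I).
\end{align*}
By Section~\ref{sec:trace}, $M_{i,j}$ is a space of linear functionals on $M^{i,j}$. The transposes of $\delta$ and $\dbar$ preserve these spaces: the first is a signed sum of extensions by zero, and the second is $\pm\dbar$. Consider the sequences
\begin{gather*}
0\to\F\otimes\A^{0,j}(X)\to M^{0,j}\to M^{1,j}\to\cdots,\qquad
0\to C^i\to M^{i,0}\to M^{i,1}\to\cdots,\\
0\leftarrow\F^*\otimes\B_c^{n,n-j}(X)\leftarrow M_{0,j}\leftarrow M_{1,j}\leftarrow\cdots,\qquad
0\leftarrow C_i\leftarrow M_{i,0}\leftarrow M_{i,1}\leftarrow\cdots,
\end{gather*}
where the lower maps are the transposes of the upper ones.

All four sequences are exact. A partition of unity $\{\rho_\alpha\}$ gives the contracting homotopy $(h\varphi)_I=\sum_\alpha\rho_\alpha\varphi_{\alpha I}$ of the upper left sequence. Its transpose sends $\psi_I$ to the finite family $(\rho_\alpha\psi_I)_\alpha$, so it contracts the lower left sequence. The upper right sequence is exact by Theorem~\ref{thm:AS}\,(a) and Cartan's Theorem~B. The lower right one is exact by Proposition~\ref{prop:local}.

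Let $M^\bullet$ and $M_\bullet$ be the total complexes of these first quadrant double complexes. We conclude that the two inclusions and their transposes,
\[
\F\otimes\A^{0,\bullet}(X)\to M^\bullet\leftarrow C^\bullet,\qquad
\F^*\otimes\B_c^{n,n-\bullet}(X)\leftarrow M_\bullet\to C_\bullet ,
\]
are quasi-isomorphisms. Suppose that a cycle $\Psi\in M_q$ maps to $\psi$ and to $\lambda\in C_q$. Suppose also that cocycles $\varphi\in\F\otimes\A^{0,q}(X)$ and $c\in C^q$ are cohomologous in $M^\bullet$. Then
\[
\langle\psi,\varphi\rangle=\Psi(\varphi)=\Psi(c)=\lambda(c).
\]
Hence, up to sign, \eqref{eq:pairing} is the evaluation pairing of $H^q(C^\bullet)$ with $H_q(C_\bullet)$.

It remains to apply Serre's argument \cite{Serre} to the evaluation map $H_q(C_\bullet)\to H^q(C^\bullet)'$. It is surjective by the Hahn--Banach theorem. For injectivity, let $\lambda\in C_q$ vanish on all cocycles. Since $H^{q+1}(X,\F)$ is Hausdorff, $\delta C^q$ is closed in $C^{q+1}$. By the open mapping theorem, $\delta c\mapsto\lambda(c)$ is then a continuous functional on $\delta C^q$. It extends to some $\mu\in C_{q+1}$, and so $\lambda=\mu\circ\delta$ is a boundary. Finally, since $H^q(X,\F)$ is Hausdorff, its dual separates points. Thus \eqref{eq:pairing} is non-degenerate.
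\end{proof}

\section{The cohomology sheaves of $\B_X^{n,\bullet}$}\label{sec:coherent}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
Let $V$ be a chart in a convex domain $D$, with $E$, $U$, and $R$ as in Section~\ref{ssec:structure}. We regard $\B_V$ as a sheaf on $D$. It suffices to show that
\[
\mathscr{H}^q(\B_V^{n,\bullet})\cong\mathscr{E}xt^{\kappa+q}_{\hol_D}(\hol_V,\Omega_D^N),
\]
since the right-hand side is coherent and, in the Cohen--Macaulay case, vanishes for $q>0$ and is the dualizing sheaf for $q=0$.

Put $\G^j=\oplus_k\E_D^{N,j-k}(E_k^*)$, with the transpose of $\nabla$ as differential. Up to signs this is the total Dolbeault complex of $\hol(E_\bullet^*)\otimes\Omega_D^N$, so its cohomology sheaves are the above $\mathscr{E}xt$-sheaves. For a section $\xi$ of $\G^{\kappa+q}$, let $\varrho\xi$ be the current $\varphi\mapsto(\varphi\wedge R).\xi$. By \eqref{eq:omega} it is a section of $\B_V^{n,q}$. Since $\nabla(\varphi\wedge R)=-\dbar\varphi\wedge R$, the map $\varrho$ is a morphism of complexes after adjusting signs. It extends the morphism used in \cite{RSW}. We show that it is a quasi-isomorphism.

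Let $\Omega\subset D$ be convex. By classical Serre duality, the only cohomology of $\E_c^{N,\bullet}(\Omega,E_k^*)$ is $\hol(\Omega,E_k)'$, in degree $N$. The sequence of Fr\'echet spaces $\hol(\Omega,E_\bullet)\to\hol(V\cap\Omega)\to0$ is exact, and hence so is its dual. Therefore the only cohomology of $\G_c^\bullet(\Omega)$ is $\hol(V\cap\Omega)'$, in degree $N$. Here a cocycle $\xi$ acts on $\Phi\in\hol(\Omega)$ by $\int\Phi\,\xi_0$, where $\xi_0$ is its $E_0^*$-component. On the other hand,
\[
\langle\varrho\xi,\Phi\rangle=(\Phi R).\xi=\big(\Phi-\nabla(\Phi U)\big).\xi=\int\Phi\,\xi_0 .
\]
By Proposition~\ref{prop:local}, $\varrho$ is thus a quasi-isomorphism on compactly supported sections over $\Omega$.

We finish with a standard sheaf-theoretic argument. The mapping cone $\mathscr{C}$ of $\varrho$ is a complex of fine sheaves, and $\mathscr{C}_c(\Omega)$ is exact for convex $\Omega$. Intersections of convex sets are convex, so by Mayer--Vietoris $\mathscr{C}_c(\Omega)$ is exact when $\Omega$ is a finite union of convex sets. By compactness of supports it is then exact for every open $\Omega\subset D$. The short exact sequence
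\[
0\to\mathscr{C}_c(D\setminus\{x\})\to\mathscr{C}_c(D)\to\mathscr{C}_x\to0
\]
now shows that every stalk $\mathscr{C}_x$ is exact.
\end{proof}

\appendix
\section{The inclusion $\A_X\subset\operatorname{Dom}\dbar_X$}

We recall the argument of \cite[Lemma~6.4]{AS} for Theorem~\ref{thm:AS}\,(c). It uses two facts from \cite[Sections~2 and~3]{AS}.
\begin{itemize}
\item The dimension principle: a pseudomeromorphic $(*,q)$-current supported on an analytic set of codimension greater than $q$ vanishes.
\item For $r\geq1$ we have $\omega_r=\alpha_r\omega_{r-1}$, where $\alpha_r$ is smooth outside an analytic set of codimension at least $r+1$ in $V$.
\end{itemize}

Let $\{h=0\}=V_{sing}$ and $\chi_\epsilon=\chi(|h|/\epsilon)$. The formula in (c) holds on $V_{reg}$, and its right-hand side has the SEP. It therefore amounts to $\dbar\chi_\epsilon\wedge\omega_r\wedge\varphi\to0$. If $\varphi$ is a term \eqref{eq:Aterm}, then $\omega_r\wedge\varphi$ is the direct image, under projection to $z^m$, of a test form times the almost semi-meromorphic current
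\[
T_r=\omega_r(z^m)\wedge k^{(m)}(z^m,z^{m-1})\wedge\cdots\wedge k^{(1)}(z^1,z^0),
\]
where $k^{(j)}$ is the kernel of $\K_j$. So it suffices to show that the pseudomeromorphic current $\tau_r=\lim\dbar\chi_\epsilon(z^m)\wedge T_r$ vanishes. Its bidegree is $(*,m(n-1)+r+1)$.

For $m=0$ this follows from $\dbar\omega=f\omega$. Let $m\geq1$. Where $z^j\neq z^{j-1}$, \eqref{eq:kernels} shows that $T_r$ is a sum of smooth forms times tensor products of two shorter currents of the same type. By induction on $m$, $\tau_r$ vanishes there. Hence $\tau_r$ is supported in $\{z^0=\cdots=z^m\in V_{sing}\}$, which has codimension at least $mn+1$. The dimension principle gives $\tau_0=0$. If $\tau_{r-1}=0$, then $\tau_r$ also vanishes wherever $\alpha_r(z^m)$ is smooth. It is then supported in codimension at least $mn+r+1$, and so $\tau_r=0$. Holomorphy of the weights in $z$ has not been used.

\begin{thebibliography}{ALLS}

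\bibitem[An]{An} M. Andersson, \emph{Integral representation with weights II, division and interpolation}, Math. Z. \textbf{254} (2006), 315--332.

\bibitem[ALLS]{ALLS} M. Andersson, R. L\"ark\"ang, M. Lennartsson, H. Samuelsson Kalm, \emph{The $\bar\partial$-equation for $(p,q)$-forms on a non-reduced analytic space}, arXiv:2002.01797.

\bibitem[AS1]{AS} M. Andersson, H. Samuelsson, \emph{A Dolbeault--Grothendieck lemma on complex spaces via Koppelman formulas}, Invent. Math. \textbf{190} (2012), 261--297.

\bibitem[AS2]{AS2} M. Andersson, H. Samuelsson, \emph{Weighted Koppelman formulas and the $\bar\partial$-equation on an analytic space}, J. Funct. Anal. \textbf{261} (2011), 777--802.

\bibitem[AW1]{AW1} M. Andersson, E. Wulcan, \emph{Residue currents with prescribed annihilator ideals}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 985--1007.

\bibitem[AW2]{AW3} M. Andersson, E. Wulcan, \emph{Direct images of semi-meromorphic currents}, Ann. Inst. Fourier \textbf{68} (2018), 875--900.

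\bibitem[AK]{AK} A. Andreotti, A. Kas, \emph{Duality on complex spaces}, Ann. Scuola Norm. Sup. Pisa \textbf{27} (1973), 187--263.

\bibitem[GR]{GR} H. Grauert, R. Remmert, \emph{Theory of Stein spaces}, Springer, 1979.

\bibitem[RR]{RR} J.-P. Ramis, G. Ruget, \emph{Complexe dualisant et th\'eor\`emes de dualit\'e en g\'eom\'etrie analytique complexe}, Publ. Math. IH\'ES \textbf{38} (1970), 77--91.

\bibitem[RSW]{RSW} J. Ruppenthal, H. Samuelsson Kalm, E. Wulcan, \emph{Explicit Serre duality on complex spaces}, Adv. Math. \textbf{305} (2017), 1320--1355.

\bibitem[SK]{SK} H. Samuelsson Kalm, \emph{The $\bar\partial$-equation, duality, and holomorphic forms on a reduced complex space}, arXiv:1506.07842.

\bibitem[Se]{Serre} J.-P. Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. \textbf{29} (1955), 9--26.

\end{thebibliography}

\end{document}
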